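\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GL}{GL^{+}(2,\mathbb{R})}
\title{Veech groups in each stratum of flat surfaces with poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
By results of Valdez and Tahar, the Veech group of a flat surface with poles of higher order is finite cyclic, cyclic parabolic, or two-dimensional. For every stratum of meromorphic $1$-forms or quadratic differentials with such poles, we determine exactly which of these groups occur. We also obtain the sharp bound on the order of a finite Veech group in terms of the dimension. In dimension at least two, exactly eight strata of quadratic differentials contain no surface with trivial Veech group.
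\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The group $\GL$ acts on strata of $1$-forms and of quadratic differentials, and its stabilizers are called Veech groups. When a pole makes the area infinite, Tahar \cite{Ta1}, following Valdez \cite{Va}, showed that they fall into three types. Each group on his list is realized in some stratum, and he also studied the group of a generic surface. This leaves open which groups are realized in a \emph{given} stratum. We answer this question for all strata.

Other realization results address different questions. Hadari \cite{Had} realizes finite groups as Veech groups of surfaces of finite area, without prescribing the stratum. Faraco \cite{Fa} and, on the sphere, Alvarez-Parrilla, Fr\'ias-Armenta and Yee-Romero \cite{AFY} study automorphisms that preserve a meromorphic $1$-form; these are invisible in the Veech group. Closer to our subject, Lee and Tahar \cite{LT} list the orbifold points of one-dimensional projectivized strata of residueless $1$-forms.

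Let $k\in\{1,2\}$ and let $\mu=(a_1,\dots,a_n,-b_1,\dots,-b_p)$ have sum $k(2g-2)$, where $a_i>-k$, $a_i\neq0$ and $b_j\geq k$. The $a_i$ are the orders of the \emph{conical singularities} and the $b_j$ are those of the \emph{poles of higher order}. The stratum of $k$-differentials of type $\mu$ is written $\cH(\mu)$ if $k=1$ and $\cQ(\mu)$ if $k=2$. As in \cite{Ta1}, the singularities are unlabelled and $\cQ(\mu)$ includes the squares of $1$-forms. The complex dimension of the stratum is
$$D=2g-2+n+p.$$
We always assume $n,p,D\geq1$ and $\sum b_j\geq2$. The stratum is then nonempty, see \cite[Section 3.5]{Ta2}.

Also as in \cite{Ta1}, the Veech group $V(X)$ is taken in $\GL/\{\pm Id\}$. Thus a $1$-form $\omega$ has the same Veech group as $q=\omega^2$. We write $\N=\{0,1,2,\dots\}$.

\section{Statement of main results}

Let $C_m$ be the subgroup of order $m$ generated by the rotation of angle $\pi/m$. Put
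$$P=\left\{\begin{pmatrix}1&j\\0&1\end{pmatrix}: j\in\Z\right\},\qquad
A=\left\{\begin{pmatrix}1&b\\0&a\end{pmatrix}: a>0,\ b\in\R\right\}.$$
The main theorem of \cite{Ta1} says that every Veech group is conjugate to $A$, to $P$ or to some $C_m$. We say that a group \emph{occurs} in a stratum if it is conjugate to the full Veech group of a surface of this stratum. The finite groups are governed by the following arithmetic notion.

\begin{defn}\label{def:datum}
A \emph{rotation datum of order $M$} for $\mu$ consists of integers $d\geq1$ and $h\geq0$, and triples of integers $(\alpha_j,e_j,u_j)$, $1\leq j\leq s$. We put $N=Md$ and require that $e_j$ be a positive divisor of $N$, that $\gcd(u_j,e_j)=1$, that $(\alpha_j,e_j)\neq(0,1)$, and that:
\begin{itemize}
\item[(R1)] listing each nonzero $\alpha_j$ exactly $N/e_j$ times gives $\mu$;
\item[(R2)] $2g-2=N\bigl(2h-2+\sum_j(1-1/e_j)\bigr)$;
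\item[(R3)] $\alpha_j+k\equiv du_j \pmod{e_j}$ for every $j$;
\item[(R4)] $\sum_j u_j/e_j\in\Z$, and $\operatorname{lcm}(e_1,\dots,e_s)=N$ if $h=0$.
\end{itemize}
\end{defn}

We will see that $N\leq 2D$. Since $u_j$ matters only modulo $e_j$, the existence of a datum is a finite check on $\mu$. Examples \ref{ex:sphere} and \ref{ex:minimal} carry it out for two families of strata.

\begin{thm}\label{thm:main}
The groups that occur in a stratum $\cH(\mu)$ or $\cQ(\mu)$ are exactly the following.
\begin{itemize}
\item[(i)] The group $A$ always occurs.
\item[(ii)] The group $P$ occurs if and only if $g\geq1$, or $g=0$ and $\mu$ splits into two families of sum $-k$, each containing some $a_i$.
\item[(iii)] Let $m\geq2$. The group $C_m$ occurs in $\cQ(\mu)$ if and only if $\mu$ has a rotation datum of order $m$. It occurs in $\cH(\mu)$ if and only if $\mu$ has a rotation datum of an order $M$ such that $M/\gcd(M,2)=m$.
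\item[(iv)] The trivial group occurs if and only if $D\geq2$ and the stratum is none of
\begin{gather*}
\cQ(1,1,1,-7),\quad \cQ(1,-1,-1,-3),\quad \cQ(2,-2,-2,-2),\quad \cQ(5,-3,-3,-3),\\
\cQ(1,1,-3,-3),\quad \cQ(1,-1,-2,-2),\quad \cQ(2,-2),\quad \cQ(3,-3),\\
\cH(1,-1,-1,-1),\quad \cH(2,-2).
\end{gather*}
\end{itemize}
\end{thm}

Part (i) and the cases $D\neq2$ of (iv) are already in \cite{Ta1}, and we reduce (ii) to a theorem of \cite{Ta2} on cylinders. The main new content is (iii) and the list in (iv).

A rotation datum only produces a surface whose Veech group \emph{contains} $C_m$. The next theorem shows that the extra elements can always be removed.

\begin{thm}\label{thm:exact}
If $V(X)$ has an element of order $m\geq2$, then $X$ is a limit, in its stratum, of surfaces whose Veech group is conjugate to $C_m$.
\end{thm}

In particular, in each connected component of a stratum, the set of finite orders that occur is closed under taking divisors greater than $1$. By Theorem \ref{thm:main}(iv), the divisor $1$ has to be excluded. Theorem \ref{thm:main} itself concerns strata: we do not determine which connected component a given datum lands in.

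\begin{cor}\label{cor:bound}
Let $D\geq2$. The largest order of a finite Veech group in a stratum of dimension $D$ is $3D/2$ if $D$ is even, and $D$ if $D$ is odd.
\end{cor}

The proofs are arranged as follows.
\begin{itemize}
\item[-] Section 3 collects known facts on periods, cores and strip decompositions.
\item[-] Section 4 treats nontrivial finite groups: Theorem \ref{thm:exact}, Theorem \ref{thm:main}(iii) and Corollary \ref{cor:bound}.
\item[-] Section 5 treats the groups $A$ and $P$.
\item[-] Section 6 treats the trivial group.
\end{itemize}

\section{Definitions and tools}

\subsection{The three types}
We use the following results. Statements of \cite{Ta1,Ta2} are numbered as in the arXiv versions. The core is recalled in Subsection \ref{sub:core}.

\begin{thm}[{\cite[Theorems 2.1 and 2.2, Proposition 4.2]{Ta1}}]\label{thm:tahar}
The group $V(X)$ is conjugate to $A$, to $P$ or to some $C_m$. It is conjugate to $A$ if and only if all saddle connections have the same direction. It is conjugate to $P$ if and only if all boundary edges of the core have the same direction, and the interior of the core is nonempty and decomposes in that direction into cylinders with commensurable moduli.
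\end{thm}

\subsection{Period coordinates}\label{sub:periods}
Fix $K\geq1$. Consider $K$-differentials of genus $h$ with prescribed orders (possibly zero) at $s$ marked points, and with no other zero or pole. If some order is negative and $2h-2+s>0$, their moduli space is a smooth orbifold of pure dimension $2h-2+s$, when it is nonempty \cite[Theorem 1.1]{BCGGM}.

On our strata, local coordinates are given by the period map $Z\colon\Lambda\to\C$, where $\Lambda\cong\Z^D$. For a $1$-form, $\Lambda$ is the homology of the surface punctured at its poles, relative to the conical singularities. For a quadratic differential, it is the anti-invariant part of the same group for the canonical double cover. Holonomy vectors of saddle connections lie in $\frac12Z(\Lambda)$. If $\pm B\in V(X)$, then $B\circ Z=Z\circ T$ for some automorphism $T$ of $\Lambda$.

\subsection{Core and polar domains}\label{sub:core}
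The \emph{core} of $(X,q)$ is the convex hull of its conical singularities, see \cite{HKK} and \cite[Section 4]{Ta2}. It contains every saddle connection. It is a finite complex whose vertices are the conical singularities, whose edges are saddle connections and whose faces are flat triangles. Its complement consists of $p$ disks, the \emph{polar domains}, each containing one pole of higher order.

Let $x_1\pi,\dots,x_r\pi$ be the angles of a polar domain. Convexity of the core gives $x_i\geq1$. The rays normal to the boundary sweep out the domain. It is therefore the union of a half-infinite strip on each side and an infinite sector of angle $(x_i-1)\pi$ at each corner, and $q$ has there a pole of order
\begin{equation}\label{eq:pole}
2+\sum_i(x_i-1).
\end{equation}
In particular, a polar domain is determined by its side lengths and angles. Conversely, any side lengths and any $x_i\geq1$ with integer sum define such a domain. The distance to its boundary is convex along geodesics, so a geodesic that enters the domain never leaves it.

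\subsection{Straightening}\label{sub:straight}
Suppose that $X$ has no vertical saddle connection. The vertical rays from the conical singularities then cut $X$ into finitely many half-planes and infinite strips, with exactly one singularity on each boundary line \cite[Section 3]{BS}. Replace each strip by a strip of the same width whose two singularities are at the same height, and keep the gluings.

We call the result the \emph{straightening} of $X$. It lies in the same stratum, its periods are the real parts of those of $X$, and all its saddle connections are horizontal. It is the limit of $X$ under the vertical contraction flow of \cite{Ta1,Ta2}.

\subsection{Rotations}
Let $G(X)$ be the group of holomorphic automorphisms $f$ of $X$ such that $f^*q=\chi(f)q$ for a constant $\chi(f)$. It is finite because $D>0$, and $\chi$ is a character of it. The rotation of angle $\theta$ multiplies $q$ by $e^{2i\theta}$. Hence the group of rotations in $V(X)$ is isomorphic to $\chi(G(X))$.

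\begin{lem}\label{lem:rot}
For $m\geq2$, we have $V(X)=C_m$ if and only if $\chi(G(X))$ has order $m$.
\end{lem}

\begin{proof}
It suffices to show that if $V(X)$ contains a nontrivial rotation, then it consists of rotations. The groups $A$ and $P$ are torsion-free, so $V(X)$ is finite by Theorem \ref{thm:tahar}. It therefore lies in $PSL(2,\R)$ and fixes a point of the hyperbolic plane. This point must be the unique fixed point of the given rotation.
\end{proof}

\section{Finite Veech groups}

\subsection{Removing extra rotations}
Let $H\subset G(X)$ be a subgroup. A point of $X/H$ is \emph{special} if it is a branch value of $X\to X/H$ or the image of a singularity of $q$. If $X/H$ has genus $h$ and $s$ special points, put $\epsilon(H)=2h-2+s$.

We compare the dimensions of loci of symmetric surfaces, as in Singerman's work on maximal Fuchsian groups \cite{Si}. A larger group may have a locus of the same dimension. The point of the next lemma is that it then contributes no new rotation.

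\begin{lem}\label{lem:drop}
If $H\subset H'\subset G(X)$ and $\chi(H)\neq\chi(H')$, then $\epsilon(H')<\epsilon(H)$.
\end{lem}

\begin{proof}
The map $X/H\to X/H'$ has degree $\delta=[H':H]\geq2$. It sends special points to special points, and its branch values are special. The Riemann--Hurwitz formula gives
$$\delta\,\epsilon(H')=\epsilon(H)+w,$$
where $w$ is the number of nonspecial points of $X/H$ with special image. The same formula, with the trivial group in place of $H$, shows that $\epsilon(H')>0$.

A point counted by $w$ is the image of a regular point $x\in X$ whose stabilizers satisfy $H_x=1$ and $H'_x\neq1$. The local degree there is $|H'_x|\geq2$, so each fibre contains at most $\delta/2$ such points. At least two special points of $X/H'$ come from singularities: one from a conical singularity and one from a pole of higher order. So at most $\epsilon(H')$ special points come from regular points. Therefore $w\leq\delta\epsilon(H')/2$, and
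$$\epsilon(H)\geq\frac{\delta}{2}\,\epsilon(H')\geq\epsilon(H').$$

Suppose that $\epsilon(H)=\epsilon(H')$. Then $\delta=2$ and $w>0$. For $x$ as above, $H'_x$ is generated by an involution $\sigma\notin H$, and $H'=H\cup\sigma H$. Since $\sigma$ has derivative $-1$ at $x$, where $q$ has order zero, we get $\chi(\sigma)=1$. Hence $\chi(H')=\chi(H)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
A deformation of a square within its stratum is still a square, so we may work with quadratic differentials. After acting by $\GL$, we may assume that $V(X)$ consists of rotations. Then $G(X)$ has a subgroup $H_0$ with $|\chi(H_0)|=m$.

We work near $X$ in the space of marked differentials of type $\mu$. It is a complex manifold lying over the Teichm\"uller space of $X$ punctured at its singularities. The mapping class group acts properly discontinuously on Teichm\"uller space. Hence, for $X'$ close to $X$, the group $G(X')$ is a subgroup of $G(X)$ and its character is the restriction of $\chi$.

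For $H\subset G(X)$, let $F_H$ be the germ at $X$ of the set of $X'$ with $H\subset G(X')$. It is the fixed locus of the finite group of maps $(X',q')\mapsto\chi(f)^{-1}\cdot f^*(X',q')$, $f\in H$. It is therefore a submanifold. We claim that
\begin{equation}\label{eq:dim}
\dim_\C F_H=\epsilon(H).
\end{equation}
Let $l=|\chi(H)|$. For $(X',q')\in F_H$, the power $(q')^l$ descends to a $2l$-differential on $X'/H$. Its zeros and poles are at special points, their orders do not depend on $X'$, and there is at least one pole. Conversely, take a small deformation of the quotient of $(X,q^l)$ that keeps the special points marked and their orders fixed. Form the branched cover of the same topological type, and pull the differential back. The monodromy of its $l$-th roots is locally constant, so it has a unique $l$-th root close to $q$. This root defines a point of $F_H$. The two constructions are continuous and mutually inverse, so \eqref{eq:dim} follows from Subsection \ref{sub:periods}.

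There are finitely many groups $H'$ with $H_0\subset H'\subset G(X)$ and $\chi(H')\neq\chi(H_0)$. By \eqref{eq:dim} and Lemma \ref{lem:drop}, their loci $F_{H'}$ are nowhere dense in $F_{H_0}$. Every $X'\in F_{H_0}$ outside these loci has $\chi(G(X'))=\chi(H_0)$. By Lemma \ref{lem:rot}, $V(X')=C_m$.
\end{proof}

\subsection{Realizing a rotation datum}
We need primitive $K$-differentials with prescribed orders. In the cases we use, their existence also follows from the work of Gendron and Tahar \cite{GT}. We give a short direct proof, based on the standard extension of the Abel--Jacobi section to curves of compact type (see \cite{GZ}).

\begin{lem}\label{lem:prim}
Let $K\geq2$ and $h\geq1$. Let $\nu_1,\dots,\nu_s$ be integers of sum $K(2h-2)$ with $\nu_1\leq-2$. There is a Riemann surface $Y$ of genus $h$, with distinct points $y_j$ and a $K$-differential $\eta$ of divisor $\sum\nu_jy_j$, such that for no prime $\ell\mid K$ is $\eta$ the $\ell$-th power of a $(K/\ell)$-differential.
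\end{lem}

\begin{proof}
By adding terms $\nu_j=0$, we may assume $s\geq3$. For $1\leq i\leq h$, put $w_i=-\nu_1+2K(i-1)\geq2$. Choose an elliptic curve $E_i$ with origin $o_i$ and a point $v_i$ of exact order $w_i$. Glue $v_i$ to $o_{i+1}$ for $i<h$, and attach at $v_h$ a rational curve carrying $y_2,\dots,y_s$. Put $y_1=o_1$.

Deform this chain by moving the points $v_i$ and by smoothing the nodes with parameters $t_1,\dots,t_h$. In the total space of the family, let $T_i$ be the divisor lying over $t_i=0$ and formed by the side of the $i$-th node that does not contain $y_1$. With $\omega_{\rm rel}$ the relative dualizing sheaf, put
$$L=\omega_{\rm rel}^{K}\Bigl(-\sum_j\nu_jy_j-\sum_i(w_i+K)T_i\Bigr).$$
Over $t=0$, the bundle $\mathcal O(T_i)$ restricts to $\mathcal O(v_i)$ on $E_i$, to $\mathcal O(-\text{node})$ on the next component, and trivially to the others. So $L$ restricts to $\mathcal O(w_i(o_i-v_i))$ on $E_i$, and has degree zero on the rational curve.

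Thus $L$ defines a holomorphic section of the relative Jacobian, which is a smooth family of $h$-dimensional tori since the curves are of compact type. Over $t=0$, this section is the map $(v_i)\mapsto(-w_iv_i)\in\prod E_i$. At the base point it vanishes and has invertible derivative in the variables $v_i$. By the implicit function theorem, it has zeros arbitrarily close to the base point with all $t_i\neq0$. Such a zero is a smooth curve $Y$ carrying a $K$-differential $\eta$ with the required divisor.

If $\eta$ is an $\ell$-th power, then $\ell$ divides $K$ and all the $\nu_j$ and $w_i$. Dividing all coefficients in the definition of $L$ by $\ell$ gives a second section, which vanishes at $Y$. But at the base point its first coordinate is $-(w_1/\ell)v_1\neq0$. This is impossible if $Y$ is close enough to the base point.
\end{proof}

Conditions (R2) and (R4) are the classical conditions for a cyclic action, see Harvey \cite{Har}. The next proposition says that, in the presence of a pole of higher order, the differential adds only the local condition (R3).

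\begin{prop}\label{prop:datum}
Let $M\geq2$. There is a $k$-differential $(X,\xi)$ of type $\mu$ with an automorphism multiplying $\xi$ by a primitive $M$-th root of unity if and only if $\mu$ has a rotation datum of order $M$.
\end{prop}

\begin{proof}
Let $f$ be such an automorphism. Replacing it by a power, we may assume $f^*\xi=e^{2\pi i/M}\xi$. Let $N=Md$ be its order. Let $h$ be the genus of $X/\langle f\rangle$, and let $y_1,\dots,y_s$ be the special points. At a point above $y_j$, let $\alpha_j$ be the order of $\xi$ and let $e_j$ be the order of the stabilizer. Then (R1) holds, and (R2) is the Riemann--Hurwitz formula.

The element of the stabilizer with derivative $e^{2\pi i/e_j}$ is $f^{c_j}$, where $c_j=u_jN/e_j$ and $\gcd(u_j,e_j)=1$. It multiplies $\xi$ by $e^{2\pi i du_j/e_j}$, and it multiplies the leading term $z^{\alpha_j}dz^k$ by $e^{2\pi i(\alpha_j+k)/e_j}$. This gives (R3). The $c_j\in\Z/N$ are the local monodromies of the cover. Their sum is zero, and they generate $\Z/N$ if $h=0$. This is (R4).

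Conversely, take a rotation datum and put
$$K=kM,\qquad c_j=\frac{u_jN}{e_j},\qquad \nu_j=\frac{M(\alpha_j+k)}{e_j}-K.$$
By (R3), $\nu_j$ is an integer congruent to $c_j$ modulo $M$. By (R1), $\sum_j\alpha_jN/e_j=k(2g-2)$. Together with (R2), this gives $\sum\nu_j=K(2h-2)$. Some $\alpha_j$ is at most $-k$, and for this index $\nu_j\leq-K\leq-2$. If $h\geq1$, let $(Y,\eta)$ be given by Lemma \ref{lem:prim}. If $h=0$, let $\eta=\prod(z-y_j)^{\nu_j}dz^K$ on the sphere.

Let $Y^\circ=Y\setminus\{y_1,\dots,y_s\}$, and let $\gamma_j$ be a small loop around $y_j$. The multivalued $k$-differential $\eta^{1/M}$ has a monodromy $\psi\colon H_1(Y^\circ)\to\Z/M$, with $\psi(\gamma_j)=\nu_j$. If $h\geq1$, then $\psi$ is onto. Otherwise its image would lie in $\ell\Z/M\Z$ for a prime $\ell\mid M$, and $(\eta^{1/M})^{M/\ell}$ would be a single-valued $\ell$-th root of $\eta$.

We lift $\psi$ to a surjection $\phi\colon H_1(Y^\circ)\to\Z/N$. The group $H_1(Y^\circ)$ is generated by the $\gamma_j$ and $2h$ further classes, with the single relation $\sum\gamma_j=0$. By (R4) we can put $\phi(\gamma_j)=c_j$, and $\phi$ is then onto if $h=0$. If $h\geq1$, choose lifts of the values of $\psi$ on the further classes. By the Chinese remainder theorem, the first lift can be chosen prime to every prime that divides $N$ but not $M$. Then $\phi$ is nonzero modulo every prime factor of $N$, so it is onto.

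Let $X\to Y$ be the connected cyclic branched cover defined by $\phi$. It has ramification index $e_j$ over $y_j$, so it has genus $g$. Since $\ker\phi\subset\ker\psi$, the root $\eta^{1/M}$ becomes a single-valued $k$-differential $\xi$ on $X$. A generator of the deck group multiplies $\xi$ by a primitive $M$-th root of unity. Above $y_j$, the order of $\xi$ is
$$\frac{e_j(\nu_j+K)-K}{M}=\alpha_j,$$
and elsewhere it is zero. By (R1), $\xi$ has type $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
By Lemma \ref{lem:rot} and Theorem \ref{thm:exact}, $C_m$ occurs if and only if some surface of the stratum has an automorphism $f\in G(X)$ with $\chi(f)$ of order $m$. If $k=1$ and $f$ multiplies $\omega$ by a root of unity of order $M$, then $\chi(f)$ has order $M/\gcd(M,2)$. Proposition \ref{prop:datum} now gives both statements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
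In a rotation datum, let $s_0\geq2$ be the number of nonzero $\alpha_j$. By (R1) and (R2), $D=N\theta$, where
$$\theta=2h-2+s_0+\sum_{\alpha_j=0}(1-1/e_j).$$
If $\theta\geq1$, then $N\leq D$. Otherwise, since $\theta>0$, we have $h=0$, $s_0=2$, and exactly one triple of the form $(0,e,u)$. Then $\theta=1-1/e\geq1/2$. In all cases $N\leq2D$.

For the upper bound we may take $k=2$ and $M=m$, and only the case $\theta=1-1/e$ needs attention. If $e$ is even, then (R3) forces $d$ to be even, so $m\leq N/2\leq D$. If $e$ is odd, then $D=(e-1)N/e$ is even and $m\leq N\leq3D/2$.

The differential $z^{-1}(z^D-1)dz^2$ lies in a stratum of dimension $D$, and $z\mapsto e^{2\pi i/D}z$ multiplies it by $e^{2\pi i/D}$. So the order $D$ is attained. For $D=2r$, put $c=\gcd(2r+1,3)$. Take $M=3r$, $d=1$, $h=0$, $u_j=\alpha_j+2$, and the pairs
$$(\alpha_j,e_j)=(0,3),\qquad(6r-1,\,3r),\qquad\Bigl(-2-\frac{2r+1}{c},\,\frac{3r}{c}\Bigr).$$
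Here $\sum u_j/e_j=2$. This is a rotation datum for a stratum with one zero and $c$ poles, of genus $r$ if $c=1$ and of genus $r-1$ if $c=3$. Its dimension is $2r$, so the order $3D/2$ is attained.
\end{proof}

\begin{ex}\label{ex:sphere}
In genus zero, a differential with a symmetry of order $N$ can be written $z^\alpha R(z^N)dz^2$, where $R$ is rational with $R(0)\neq0,\infty$. So $C_m$ occurs in $\cQ(\mu)$, for $m\geq2$, if and only if the following holds for some $N$. One can remove two entries $\alpha,\alpha'$ from $(\mu,0,0)$ so that every remaining nonzero entry has multiplicity divisible by $N$, and $m=N/\gcd(N,\alpha+2)$.
\end{ex}

\begin{ex}\label{ex:minimal}
Let $\ell$ be an odd prime and let $v_\ell$ be the $\ell$-adic valuation. The group $C_\ell$ occurs in a stratum $\cQ(a,-b)$ of genus $g\geq1$ if and only if
$$\Bigl(\ell\nmid(a+2)(b-2)\ \text{ and }\ g\in\ell\N+\tfrac{\ell-1}{2}\N\Bigr)\qquad\text{or}\qquad v_\ell(a+2)<v_\ell(g).$$
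Indeed, passing to a power of the automorphism, we may take $N$ to be a power of $\ell$. Both singularities have $e_j=N$. The data with $d=1$ give the first alternative. If $d>1$, then (R3) forbids $\alpha_j=0$. Hence $g=Nh$ and $v_\ell(a+2)=v_\ell(d)$, which gives the second alternative. Conversely, the second alternative yields a datum with $d=\ell^{v_\ell(a+2)}$ and $u_1=-u_2=(a+2)/d$.

For instance, $C_3$ occurs in $\cQ(37,-5)$, although there it is never induced by an automorphism of order $3$. So the parameter $d$ cannot be omitted.
\end{ex}

\section{Infinite Veech groups}

A \emph{finite cylinder} is a maximal cylinder of closed geodesics with finite area.

\begin{prop}\label{prop:cyl}
The group $P$ occurs in a stratum if and only if some surface of the stratum has a finite cylinder.
\end{prop}

\begin{proof}
Necessity follows from Theorem \ref{thm:tahar}. Conversely, let $X$ have a finite cylinder, which we take horizontal and of circumference $1$. Cut along its core curve and attach a half-infinite cylinder to each side of the cut. We obtain one or two flat surfaces with poles, each having a conical singularity.

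They have countably many saddle connections. After a horizontal shear, none of these is vertical, and we can straighten. The two new half-infinite cylinders have real periods, so they remain horizontal and keep their periods. Truncate them and glue them back together into a cylinder of height $1$. The resulting surface $X_0$ lies in the stratum of $X$.

The horizontal separatrices cut $X_0$ into half-planes, half-infinite cylinders and this single finite cylinder. On each piece, consider the map $(x,y)\mapsto(x+y,y)$, where $y$ is measured from a boundary component. It fixes the whole boundary of the piece pointwise, so these maps define an affine automorphism of $X_0$. Hence $V(X_0)$ is infinite. The surface $X_0$ has horizontal saddle connections and also saddle connections crossing the finite cylinder. By Theorem \ref{thm:tahar}, $V(X_0)$ is conjugate to $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
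Rotate any surface so that it has no vertical saddle connection, and straighten it. This proves (i), by Theorem \ref{thm:tahar}.

In genus zero, the core curve of a finite cylinder is separating. Each side contains a conical singularity, and by the Gauss--Bonnet formula the orders on each side have sum $-k$. Conversely, Tahar \cite[Theorem 2.3]{Ta2} proves that a stratum contains a surface with a finite cylinder if $g=0$ and such a splitting exists, or if $g\geq1$. (In his terminology, these are the graph representations with a single edge, which is a loop in the second case.) Proposition \ref{prop:cyl} then gives (ii).
\end{proof}

\section{Trivial Veech groups}

The delicate case is $D=2$. We begin with the possible cores, refining the analysis in \cite[Section 6]{Ta1}. Until the last step of the section, we work with quadratic differentials.

\begin{lem}\label{lem:cores}
Suppose that $D=2$ and that $V(X)$ is finite. Up to the action of $\GL$, the core of $X$ is one of the following:
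\begin{itemize}
\item[(a)] the union of a horizontal and a vertical saddle connection of length $1$;
\item[(b)] an equilateral triangle, whose vertices may coincide;
\item[(c)] two right isosceles triangles glued along both legs, their right angles forming a simple pole.
\end{itemize}
\end{lem}

\begin{proof}
Let the core have $t$ triangles and $E$ edges. Let $\beta$ be the number of sides of edges that face a polar domain. Euler's formula gives $E=t+2$, and we have $2E=3t+\beta$. Hence $\beta=4-t$.

Suppose that all boundary edges have the same direction. As $V(X)$ is finite, Theorem \ref{thm:tahar} gives $t\geq1$. Since $\Lambda$ has rank two, $Z(\Lambda)$ is then a lattice in $\C$. We may assume that the boundary is horizontal and that all holonomy vectors lie in $\Z^2$. The union of the triangles is then tiled by unit squares, so it decomposes into horizontal cylinders with rational moduli. By Theorem \ref{thm:tahar}, $V(X)$ is infinite, a contradiction.

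So two boundary edges have different directions. In particular $\beta\geq2$ and $t\leq2$. If $t=0$ we get (a), and if $t=1$ we get (b).

Let $t=2$. There are two boundary edges, and the other two edges have a triangle on both sides. The sides of a triangle have distinct directions, so each triangle has both of these inner edges as sides. Normalize their holonomy vectors to $\pm1$ and $\pm i$. If one of the two gluings did not match the right angles, it would produce a parallelogram, and the two boundary edges would have the same direction. So we get (c).
\end{proof}

In cases (a) and (b), Subsection \ref{sub:core} shows that $X$ is determined by its \emph{diagram}: the core, the cyclic order of the edges at each vertex, and the angles of the polar domains. These angles are at least $\pi$, and the directions of the edges fix their classes modulo $\pi$. Conversely, every choice of angles obeying these constraints gives a surface whose only saddle connections are the two or three edges.

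An affine automorphism permutes the edges, so its derivative preserves a square or a regular hexagon and is a rotation. Therefore $V(X)$ is nontrivial if and only if the diagram is \emph{symmetric}, meaning that it has an orientation-preserving automorphism that permutes the edges nontrivially.

There are five connected ribbon graphs with two edges. There are four ways to group the corners of a triangle into cyclically ordered vertices, up to rotation. Computing the angles from the cone angles $(a_i+2)\pi$ and from \eqref{eq:pole} gives the table below. Angles are in units of $\pi$. The letters $x$ denote elements of $\frac32+\N$, and the letters $y$ denote elements of $\frac43+\N$. The $a_i$ and the $b_j$ may be numbered in any order, and in genus one $\mu=(a,-a)$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|>{\raggedright}p{3.1cm}|>{\raggedright}p{3.7cm}|>{\raggedright}p{2.2cm}|>{\raggedright\arraybackslash}p{2.6cm}}
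$(g,n,p)$ & core & angles & exists iff & symmetric iff\\ \hline
$(0,3,1)$ & path with middle vertex $a_1$ & $a_2+2$, $a_3+2$; $x+x'=a_1+2$ & $a_1\geq1$ & $a_2=a_3$ and $x=x'$\\
 & triangle & $a_i+\frac53$ & all $a_i\geq1$ & $a_1=a_2=a_3$\\ \hline
$(0,1,3)$ & loops around $b_2$ and $b_3$ & $b_2-1$, $b_3-1$; $x+x'=b_1$ & $b_1\geq3$ & $b_2=b_3$ and $x=x'$\\
 & triangle & $b_j-1$ & always & $b_1=b_2=b_3$\\ \hline
$(0,2,2)$ & loop at $a_1$ around $b_1$, and an arc & $b_1-1$, $a_2+2$; $x+x'=a_1-b_1+3$ & $a_1\geq b_1$ & never\\
 & triangle with a closed side at $a_1$ around $b_1$ & $b_1-1$, $a_2+\frac53$, $a_1-b_1+\frac73$ & $a_1\geq b_1-1$ and $a_2\geq1$ & never\\
 & two arcs from $a_1$ to $a_2$ & $x_{i1}+x_{i2}=a_i+2$, $x_{1j}+x_{2j}=b_j$ & all $a_i\geq1$, all $b_j\geq3$ & $(x_{ij})$ has equal rows or equal columns\\ \hline
$(1,1,1)$ & two loops & $x_1+\dots+x_4=a+2$ & $a\geq4$ & all $x_i$ equal\\
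 & triangle & $y_1+y_2+y_3=a+1$ & $a\geq3$ & all $y_i$ equal
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
If $D=1$, all periods are proportional, so every Veech group is conjugate to $A$.

For $D\geq3$ we recall the genericity argument of \cite{Mo,Ta1}. The relation $B\circ Z=Z\circ T$ implies that $T$ preserves the plane spanned by $\operatorname{Re}Z$ and $\operatorname{Im}Z$ in $\operatorname{Hom}(\Lambda,\R)$. Since $D\geq3$, for each $T\neq\pm Id$ this is a nontrivial algebraic condition on $Z$. There are countably many $T$. So for almost every $Z$ we have $T=\pm Id$, and hence $B=\pm Id$.

Now let $D=2$. We first find a nonsymmetric diagram in every stratum $\cQ(\mu)$ outside the list.

\emph{Type $(0,3,1)$.} If some $a_i\geq2$, use the path with this middle vertex and $x=\frac32<x'$. In $\cQ(1,1,-1,-5)$, the two ends of the path have different orders. There remain $\cQ(1,1,1,-7)$ and $\cQ(1,-1,-1,-3)$.

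\emph{Type $(0,1,3)$.} If the $b_j$ are not all equal, use the triangle. If they are equal and at least $4$, use two loops with $x=\frac32<x'$. There remain $\cQ(2,-2,-2,-2)$ and $\cQ(5,-3,-3,-3)$.

\emph{Type $(0,2,2)$.} Assume $a_1\geq a_2$ and $b_1\leq b_2$. From $a_1+a_2+4=b_1+b_2$ we get $a_1\geq b_1-2$. If $a_1\geq b_1$, use the loop with an arc. If $a_1=b_1-1$ and $a_2\geq1$, use the triangle. If $a_1=b_1-1$ and $a_2=-1$, then $b_2=2$ and the stratum is $\cQ(1,-1,-2,-2)$. If $a_1=b_1-2$, then $\mu=(a,a,-a-2,-a-2)$ with $a\geq1$. For $a\geq2$, use two arcs with $x_{11}=x_{22}=a+\frac12$ and $x_{12}=x_{21}=\frac32$. There remains $\cQ(1,1,-3,-3)$.

\emph{Type $(1,1,1)$.} If $a\geq4$, use the triangle with angles $(\frac43,\frac43,a-\frac53)$. There remain $\cQ(2,-2)$ and $\cQ(3,-3)$.

Next we show that the trivial group does not occur in the eight remaining strata. The table gives all their diagrams.
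\begin{itemize}
\item[-] The strata $\cQ(1,1,1,-7)$, $\cQ(1,-1,-1,-3)$, $\cQ(5,-3,-3,-3)$ and $\cQ(1,1,-3,-3)$ have one diagram of type (a), in which every $x$ equals $\frac32$. The other four have none.
\item[-] The strata $\cQ(1,1,1,-7)$, $\cQ(2,-2,-2,-2)$, $\cQ(5,-3,-3,-3)$ and $\cQ(3,-3)$ have one diagram of type (b), with three equal angles. The other four have none.
\end{itemize}
All these diagrams are symmetric.

By Lemma \ref{lem:cores}, only a core of type (c) is left. Its boundary vertices have cone angle at least $\frac{\pi}{2}+\pi$, so $-1$ appears exactly once in $\mu$. Among the eight strata, this singles out $\cQ(1,-1,-2,-2)$. There each of the two boundary edges bounds its own half-infinite cylinder. The rotation of angle $\pi/2$ about the simple pole exchanges the two triangles and extends to the cylinders. So the Veech group is nontrivial in this case too.

Finally let $k=1$. In genus zero, every element of $\cQ(2\mu)$ is a square, so the only exception is $\cH(1,-1,-1,-1)$. In genus one the stratum is $\cH(c,-c)$ with $c\geq2$. A diagram in $\cQ(2c,-2c)$ defines a square if and only if the total angle on each side of each edge, at the vertex, is an odd multiple of $\pi$. Two loops with angles $(\frac32,\frac32,\frac32,2c-\frac52)$ satisfy this condition, and the diagram is nonsymmetric for $c\geq3$. For $c=2$, the only nonsymmetric diagram is the triangle with angles $(\frac43,\frac43,\frac73)$. One of its edges has total angle $(\frac13+\frac43+\frac13)\pi=2\pi$ on one side, so it does not define a square. A square has no core of type (c). Hence $\cH(2,-2)$ is the last exception.
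\end{proof}

\begin{ex}
In $\cQ(1,-1,-2,-2)$, the group $P$ does not occur and there is no diagram of type (a) or (b). So a generic surface has a core of type (c), and its Veech group is conjugate to $C_2$. This case is absent from the list of nontrivial generic Veech groups in Theorem 2.4 of the arXiv version of \cite{Ta1}.
\end{ex}

\end{document}
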